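\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{taller}[subsection]{$\!\!$}
\newenvironment{blanko}[1]%
{\begin{taller}{\normalfont\bfseries #1}\normalfont}%
{\end{taller}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\CK}{\mathscr{H}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wtil}{\widetilde}
\newcommand{\pt}{{\bullet}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\begin{center}
{\LARGE Categorification of Hopf algebras\\[6pt] of rooted trees with symmetries}
\end{center}
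\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
  We show that the Connes--Kreimer Hopf algebra is categorified by a polynomial
  monoidal structure on tree-indexed finite sets, once each tree has been
  rescaled by a positive integer.  The same holds for the bialgebra of $P$-trees
  for every finitary polynomial endofunctor $P$ over groupoids, and for
  bialgebras of posets, graphs, matroids and operads.  This extends a theorem
  of Kock on trees without symmetries.  The rescaling is unavoidable.  For the
  Connes--Kreimer Hopf algebra the pentagon equation forces every prime to occur
  in the scale factors, and their least possible growth on trees with at most $n$
  nodes is $\exp(n^{2+o(1)})$.  We also determine exactly for which $P$ no
  rescaling is needed.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
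%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{blanko}{The Butcher group and finite sets.}
  The Connes--Kreimer Hopf algebra $\CK$ of rooted trees~\cite{CK} is the
  coordinate ring of the Butcher group~\cite{Butcher}.  The group law is given
  by polynomials with coefficients in $\N$, so it can be evaluated on families
  of finite sets as well as on families of numbers.  One may then ask whether it
  is associative in the coherent sense.  Write $\A$ for the category of finite
  sets.  We call a bialgebra structure on a polynomial semiring $\N[S]$
  {\em categorifiable} if the polynomial functors $\A^S\times\A^S\to\A^S$ and
  $1\to\A^S$ given by its comultiplication and counit are the tensor product and
  unit of a monoidal category.

  Kock~\cite[Theorem~6.1]{Kock} proved that the bialgebra of $P$-trees is
  categorifiable when $P$ is a finitary polynomial endofunctor over sets.  Such
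  trees have no automorphisms, so the theorem covers planar binary trees, for
  instance, but not the trees of Butcher, Connes and Kreimer.  In
  \cite[\S7.2]{Kock} it is asserted that the construction extends to abstract
  operadic trees by a choice of representatives, but the pentagon equation is
  not checked.  Later work deals with symmetries by replacing the set $S$, and
  the coefficients, by groupoids.
\end{blanko}

\begin{blanko}{Categorification in the presence of symmetries.}
  Our main result is that finite sets suffice after all.  For a function
  $\lambda:S\to\Q_{>0}$ and a bialgebra $H=\N[S]$, let $H^\lambda$ be the same
  bialgebra written in the generators $\lambda(T)\,T$; over $\Q$ it is
  isomorphic to $H$.
  \begin{quote}
    {\em The bialgebra $\CK^\lambda$ is categorifiable for
    $\lambda(T)=(n!)^n/|\Aut T|$, where $n$ is the number of nodes of $T$.  An
    explicit rescaling of the bialgebra of $P$-trees is categorifiable for every
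    finitary polynomial endofunctor $P$ over groupoids.}
  \end{quote}
  Both statements are cases of Theorem~\ref{main}, which applies to
  decompositions of structures carried by finite sets.  When there are no
  symmetries it gives $\lambda=1$, and Kock's theorem is recovered.

  The idea of the proof is to equip an object of degree $n$ with $n$ independent
  linear orders.  The $k$th order serves to identify the pieces of degree $k$
  with their chosen representatives.  Identifications made in different degrees
  then never have to agree with each other.
\end{blanko}

\begin{blanko}{Sharpness.}
  We also prove converses.  They concern all possible associators, whether or
  not these have anything to do with isomorphisms of trees.
  \begin{quote}
    {\em The bialgebra $\CK$ itself is not categorifiable.  If $\CK^\lambda$ is,
    then every prime occurs in some $\lambda(T)$.  If moreover $\lambda$ is
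    normalised to be $1$ on the one-node tree, its maximum over trees with at
    most $n$ nodes is at least $\exp((\frac18-o(1))n^2)$.}
  \end{quote}
  Our construction has $\lambda(T)\leq\exp(n^2\log n)$, so the exponent $2$ is
  optimal.  For $P$-trees we find the exact range of validity of the unscaled
  statement:
  \begin{quote}
    {\em The bialgebra of $P$-trees is categorifiable if and only if the
    automorphisms of each operation of $P$ fix all the inputs onto which some
    operation can be grafted.}
  \end{quote}
  Abstract operadic trees violate this condition, so the assertion of
  \cite[\S7.2]{Kock} is incorrect as it stands.  Theorem~\ref{main} repairs it.
\end{blanko}

\begin{blanko}{Outline of the paper.}
  Section~\ref{Sec:trees} recalls the bialgebras of trees, and
  Section~\ref{Sec:poly} sets up polynomial monoidal structures indexed by a
  groupoid.  The main theorem is proved in Section~\ref{Sec:main}, and the
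  converses in Section~\ref{Sec:pentagon}.  Section~\ref{Sec:beyond} gives
  further examples and lists what remains open.
\end{blanko}

\begin{blanko}{Related work.}
  The groupoid version of the bialgebra of $P$-trees is due to
  G\'alvez-Carrillo, Kock and Tonks~\cite{GKT:FdB}.  It belongs to their theory
  of decomposition spaces~\cite{GKT:I}, the $2$-Segal spaces of Dyckerhoff and
  Kapranov~\cite{DK}, which also accounts for $\CK$~\cite{GKT:restr} and for
  antipodes~\cite{CarlierKock}.  The groupoid-indexed structures that we take as
  input are elementary forms of these constructions.  Our contribution is the
  passage from the groupoid to its set of isomorphism classes, together with
  the obstructions.

  On the side of sets, Lack~\cite{Lack} attaches to each operadic category a
  skew monoidal structure on set-indexed collections; its constraints are in
  general not invertible.  Contreras, Mehta and Stern~\cite[\S3.5]{CMS} discuss
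  the difference between associativity and coherent associativity for spans of
  sets, which is the linear case of our question.  Bergner et
  al.~\cite{Bergner} study $2$-Segal sets attached to a single rooted tree.

  Two standard devices enter our proof.  Linear orders and shuffles are used to
  remove symmetric group actions in Joyal's linear species~\cite{Joyal} and in
  the shuffle operads of Dotsenko and Khoroshkin~\cite{DotsenkoKhoroshkin}.
  Slicing a monoidal category over a monoid is familiar from Kelly's
  clubs~\cite{Kelly}.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hopf algebras of rooted trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:trees}

\begin{blanko}{Combinatorial trees.}
  A {\em combinatorial tree} is a finite nonempty rooted tree, with no planar
  structure.  A {\em cut} $c$ of $T$ is given by its {\em trunk} $R_c$, which is
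  either empty or a subtree containing the root.  The {\em crown} $P_c$ is the
  family of connected components of the complement.  The bialgebra $\CK$ is the
  polynomial semiring on the isomorphism classes of trees, with
  \begin{equation}\label{Delta}
    \Delta(T)=\sum_c P_c\otimes R_c
  \end{equation}
  and $\epsilon(T)=0$.  Families of trees are read as monomials, and the empty
  trunk as $1$.  Over $\Z$ or $\Q$ this is a Hopf algebra.  We write $\pt$ for
  the tree with one node and $\ell$ for the tree with two.
\end{blanko}

\begin{blanko}{$P$-trees (cf.~\cite{Kock,GKT:FdB}).}
  In an {\em operadic tree} each node has one output edge and a finite, possibly
  empty, set of input edges.  The root edge and the leaves are open-ended.  The
  {\em trivial tree} has one edge and no nodes.  A subtree contains all the edges
  incident to each of its nodes.

  A {\em finitary polynomial endofunctor $P$ over groupoids} is given by an
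  essentially small groupoid $I$ of colours and an essentially small groupoid $B$
  of operations.  Each $b\in B$ has, functorially in $b$, an output colour
  $t(b)\in I$, a finite set $E_b$ of inputs, and input colours $s(b,e)\in I$ for
  $e\in E_b$.  A {\em $P$-tree} is an operadic tree with a colour on each edge
  and an operation on each node.  At a node decorated by $b$ it has in addition a
  bijection between $E_b$ and the input edges, and isomorphisms from $t(b)$ and
  the $s(b,e)$ to the colours of the corresponding edges.  An isomorphism of
  $P$-trees consists of an isomorphism of trees and isomorphisms between the
  decorations, compatible with these data.  When $I$ and $B$ are sets, these are
  the $P$-trees of \cite{Kock}.  When $I=1$ and $B$ is the groupoid of finite
  sets, with $E_b=b$, they are the abstract operadic trees.

  A cut $c$ of a $P$-tree $T$ is given by a subtree $R_c$ containing the root
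  edge.  Its crown $P_c$ has one member for each leaf of $R_c$, namely the
  possibly trivial subtree of $T$ formed by that edge and everything above it.
  Formula~\eqref{Delta} defines a bialgebra $\BB_P$ on the isomorphism classes of
  $P$-trees.  The counit is $1$ on trivial trees and $0$ on the others.
\end{blanko}

\begin{blanko}{Rescaling.}
  Let $H=\N[S]$ be any bialgebra, with $\Delta(T)$ written as in \eqref{Delta} as
  a sum of tensors of monomials.  Extend $\lambda:S\to\Q_{>0}$ multiplicatively
  to monomials.  Then $H^\lambda$ has the structure maps
  \begin{equation}\label{rescaled}
    \Delta^\lambda(T)=\sum_c\frac{\lambda(T)}{\lambda(P_c)\lambda(R_c)}\;
    P_c\otimes R_c ,
    \qquad \epsilon^\lambda(T)=\lambda(T)\epsilon(T).
  \end{equation}
  To say that $H^\lambda$ is categorifiable includes that its coefficients, after
  collecting equal terms, are integers.  Replacing $\lambda(T)$ by
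  $\lambda(T)/\lambda(\pt)^n$ for trees with $n$ nodes does not change
  $\CK^\lambda$, so for $\CK$ one may always assume $\lambda(\pt)=1$.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomial functors and monoidal structures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:poly}

Let $\GG$ be an essentially small groupoid with finite automorphism groups, let
$S$ be its set of isomorphism classes, and let $\A^\GG$ be the category of
functors $\GG\to\A$.

\begin{blanko}{Terms and pieces.}\label{terms}
  A functor $F:(\A^\GG)^r\to\A^\GG$ is {\em polynomial} if it is given as
  $$
  F(X_1,\dots,X_r)(T)=\sum_{d\in D(T)}\ \prod_{j\in J_d}X_{i(j)}(T_j),
  $$
  with $D(T)$ and $J_d$ finite.  The data are to be functorial in $T$: an
  isomorphism $T\to T'$ induces a bijection $d\mapsto d'$, bijections
  $J_d\to J_{d'}$ preserving $i$, and isomorphisms $T_j\to T'_{j'}$.  We call the
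  elements $d$ the {\em terms} of $F$ at $T$, and the $T_j$ the {\em pieces} of
  $d$.  When $\GG$ is a set, these are the locally finite polynomial functors of
  \cite[\S4]{Kock}.

  A natural isomorphism of polynomial functors is the same as a bijection of
  terms together with, for corresponding terms, a bijection of pieces preserving
  $i$ and isomorphisms between corresponding pieces, all natural in $T$.  This
  follows from the Yoneda lemma, since $X\mapsto\prod_jX(T_j)$ is represented by
  $\sum_j\GG(T_j,-)$.

  Polynomial functors are closed under substitution.  A term of
  $F(F_1,\dots,F_r)$ has the form $(d;(d_j)_j)$, where $d$ is a term of $F$ and
  $d_j$ is a term of $F_{i(j)}$ at $T_j$.  Its pieces are those of all the $d_j$.
\end{blanko}

\begin{blanko}{Polynomial monoidal structures.}
  A monoidal structure $(\otimes,U)$ on $\A^\GG$ is {\em polynomial} if $\otimes$
  is polynomial.  The unit is regarded as a polynomial functor with $r=0$.  The
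  terms of $X\otimes Y$ are called {\em cuts}.  A cut $c$ has a family $P_c$ of
  {\em left pieces}, belonging to $X$, and a family $R_c$ of {\em right pieces},
  belonging to $Y$.  Its {\em shape} is the tensor of monomials
  $P_c\otimes R_c$.  By~\ref{terms}, formula~\eqref{Delta} and
  $\epsilon(T)=|U(T)|$ make $\N[S]$ a bialgebra.  The categorifiable bialgebras
  are those obtained in this way from a discrete groupoid $\GG=S$.

  By a {\em word} we mean a polynomial functor built with $\otimes$ from distinct
  variables and copies of $U$.  At each $T$, a single variable has one term,
  whose only piece is $T$.  The terms of $U$ have no pieces.
\end{blanko}

\begin{blanko}{Degrees and carriers.}\label{concrete}
  Given a function $\deg:S\to\N$, call a cut {\em proper} if it has both a left
  piece and a right piece of positive degree.  We say that $\deg$ is a
  {\em degree} if
  \begin{itemize}
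    \item[(D1)] $U(T)$ is a singleton when $\deg T=0$, and is empty otherwise;
    \item[(D2)] all pieces of a cut of $T$ have degree at most $\deg T$, and
    strictly less when the cut is proper.
  \end{itemize}
  A {\em carrier} is a faithful functor $V:\GG\to\A$, empty in degree $0$, with
  injections
  $$
  \iota_c:\sum_{j\in J_c}V(T_j)\longrightarrow V(T),
  $$
  natural in the object $T$ and its cut $c$, subject to the following condition.
  Composing the $\iota_c$ gives an injection $\iota_d:\sum_jV(T_j)\to V(T)$ for
  each term $d$ of each word; for a single variable it is the identity.  Call a
  natural isomorphism of words {\em admissible} if its identifications of pieces
  commute with these injections.  We require the associator and the unitors to be
  admissible.

  A polynomial monoidal structure with a degree and a carrier is called
  {\em concrete}.
\end{blanko}

\begin{blanko}{The case of trees.}\label{treecase}
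  Let $\GG$ be the groupoid of combinatorial trees, or the groupoid whose objects
  are the $P$-trees and whose arrows are those isomorphisms of underlying trees
  that come from isomorphisms of $P$-trees.  Let the degree be the number of
  nodes, define $U$ by (D1), and put
  $$
  (X\otimes Y)(T)=\sum_c\Big(\prod_{T'\in P_c}X(T')\Big)\times Y(R_c),
  $$
  omitting the last factor if the trunk is empty.

  To give a cut of each tree in the crown of a trunk $R$ is to give a trunk
  containing $R$.  Hence, for any bracketing of $r$ variables, a term at $T$ is a
  chain of trunks $R_1\subset\dots\subset R_r=T$.  Its pieces are actual subtrees
  of $T$, arranged in $r$ layers: $R_1$, and the crown of each $R_i$ in
  $R_{i+1}$.  We take the associator to be the identity in this description, so
  the pentagon commutes.  Substituting $U$ for a variable selects the chains in
  which the corresponding layer has no nodes.  The unitors delete that layer, and
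  the triangle commutes as well.

  Condition (D2) is clear.  As carrier we take the set of nodes for combinatorial
  trees, and the set of non-root edges for $P$-trees.  In both cases $V$ is
  faithful, and the pieces of any term partition $V(T)$.  Thus $\CK$ and all the
  $\BB_P$ are bialgebras of concrete structures.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The rescaled monoidal structure on $\A^S$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:main}

\begin{blanko}{Theorem.}\label{main}
  {\em Let $H=\N[S]$ be the bialgebra of a concrete polynomial monoidal structure
  on $\A^\GG$.  Then
  $$
  \lambda(T)=\frac{\big(|V(T)|!\big)^{\deg T}}{|\Aut T|}
  $$
  is a positive integer, and there is a polynomial monoidal structure on $\A^S$
  whose bialgebra is $H^\lambda$.  Moreover there is a faithful strong monoidal
  functor $\Lambda:\A^\GG\to\A^S$ with $|\Lambda(X)_T|=\lambda(T)\,|X(T)|$.}
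\end{blanko}

The proof occupies \ref{orders}--\ref{comparison}.  We first twist $\otimes$ into
a new tensor product $\odot$ on $\A^\GG$.  We then show that the identifications
of objects with their representatives form a monoid for $\odot$, and slice over
it.

\begin{blanko}{Linear orders.}\label{orders}
  Write $\Lin(A)$ for the set of linear orders on a finite set $A$, and $\Sym(A)$
  for its symmetric group.  Put
  $$
  \Omega(T)=\Lin(V(T))^{\deg T},\qquad \Sigma(T)=\Sym(V(T))^{\deg T}.
  $$
  The group $\Sigma(T)$ acts simply transitively on $\Omega(T)$.

  Let $d$ be a term of a word at $T$.  Each piece $T_j$ has $\deg T_j\leq\deg T$.
  For $\omega\in\Omega(T)$, let $\omega|_j\in\Omega(T_j)$ be obtained by
  restricting the first $\deg T_j$ orders of $\omega$ along $\iota_d$.  Likewise
  $\Sigma(T_j)$ embeds in the first $\deg T_j$ factors of $\Sigma(T)$.  Since the
  sets $V(T_j)$ have disjoint images, we obtain a subgroup
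  $\Sigma_d=\prod_j\Sigma(T_j)$ of $\Sigma(T)$.  Define
  $$
  Q(d)=\Omega(T)/\Sigma_d .
  $$
  This set is functorial in $(T,d)$.  It is a singleton when the word is a
  variable or $U$.
\end{blanko}

\begin{blanko}{Lemma.}\label{shuffle}
  {\em For each term $d$ of a word, the map
  \begin{equation}\label{Omega}
    \Omega(T)\longrightarrow Q(d)\times\prod_j\Omega(T_j),\qquad
    \omega\longmapsto\big([\omega],(\omega|_j)_j\big),
  \end{equation}
  is a bijection.  For a term $e=(d;(d_j)_j)$ of a substitution of words, it
  induces a bijection}
  \begin{equation}\label{Q}
    Q(e)\longrightarrow Q(d)\times\prod_jQ(d_j).
  \end{equation}

  \noindent{\em Proof.}
  Restriction is $\Sigma_d$-equivariant, and $\Sigma_d$ acts simply transitively
  on $\prod_j\Omega(T_j)$.  So every $\Sigma_d$-orbit in $\Omega(T)$ maps
  bijectively onto $\prod_j\Omega(T_j)$, which is the first statement.  For the
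  second, divide both sides of \eqref{Omega} by the subgroup
  $\Sigma_e=\prod_j\Sigma_{d_j}$ of $\Sigma_d$. \eop
\end{blanko}

\begin{blanko}{The twisted tensor product.}\label{twist}
  For a word $F$, define
  $$
  \wtil F(X_1,\dots,X_r)(T)=\sum_{d}Q(d)\times\prod_{j}X_{i(j)}(T_j),
  $$
  and put $X\odot Y=\wtil{X\otimes Y}$.  Variables and $U$ are unchanged by this
  operation.  The bijections \eqref{Q} identify the twist of $F(F_1,\dots,F_r)$
  with $\wtil F(\wtil F_1,\dots,\wtil F_r)$.  These identifications are
  associative for iterated substitution, because restriction of orders is
  transitive.  In particular $\wtil F$ is the word $F$ with $\otimes$ replaced by
  $\odot$.

  Let $\varphi:F\to F'$ be admissible, and let it send the term $d$ to $d'$.
  Then $\Sigma_d=\Sigma_{d'}$ as subgroups of $\Sigma(T)$, so $Q(d)=Q(d')$.
  Define $\wtil\varphi:\wtil F\to\wtil F'$ to act as $\varphi$ on terms and
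  pieces, and as the identity on $Q(d)$.  This clearly respects composition of
  isomorphisms.

  It also respects substitution.  Suppose that $\varphi$ identifies pieces by
  $\theta:T_j\to T'_{j'}$.  Admissibility gives
  $\Omega(\theta)(\omega|_j)=\omega|_{j'}$.  So if words are substituted into the
  variables of $\wtil\varphi$, it sends the element
  $([\omega],([\omega|_j])_j)$ on the right of \eqref{Q} to
  $([\omega],([\omega|_{j'}])_{j'})$.  If instead $\wtil\varphi$ is substituted
  into a variable of another twisted word, it leaves $[\omega]$ and each
  $[\omega|_j]$ unchanged.  In either case the induced map on the left of
  \eqref{Q} is $[\omega]\mapsto[\omega]$, as required.

  The pentagon and the triangle for $\otimes$ are equations between composites of
  substitution instances of admissible isomorphisms.  Their twists are therefore
  the pentagon and the triangle for the twisted associator and unitors.  Hence
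  $(\A^\GG,\odot,U)$ is a monoidal category.
\end{blanko}

\begin{blanko}{The monoid of identifications.}\label{K}
  Choose a representative $\overline T$ in the isomorphism class of each $T$, and
  define $K\in\A^\GG$ by
  $$
  K(T)=\GG(\overline T,T).
  $$
  Since $V$ is faithful, $\Aut T$ acts freely on $\Lin(V(T))$.  In particular
  $\Aut T$ is trivial in degree $0$, and $\lambda(T)=|\Omega(T)|/|K(T)|$ is always
  an integer.  Freeness also allows us to choose, for each representative, an
  equivariant map $\Lin(V(\overline T))\to K(\overline T)$.  These maps extend to
  a natural transformation $\Lin\circ V\to K$.  Define
  $$
  \tau:\Omega\longrightarrow K
  $$
  in degree $n>0$ by applying this transformation to the {\em last} order
  $\omega_n$.  In degree $0$ both sides are singletons.

  There is a unique map $\eta:U\to K$, and it is an isomorphism onto the part of
  $K$ in degree $0$.  Thus $\eta\odot K$ identifies $U\odot K$ with the part of
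  $K\odot K$ indexed by cuts whose left pieces all have degree $0$, and similarly
  on the right.  Together these parts account for all improper cuts.  Define
  $$
  m:K\odot K\longrightarrow K
  $$
  on them to be the left and the right unitor.  They overlap in the image of
  $U\odot U\simeq U$, which lies in degree $0$, where $K$ is a singleton; so the
  two prescriptions agree.  For a proper cut $c$ put
  $$
  m\big(c,[\omega],(\kappa_j)_j\big)=\tau(\omega).
  $$
  This is well defined: by (D2) every piece has degree less than $\deg T$, so
  $\Sigma_c$ does not affect the last order.  The map $m$ is natural, and it
  satisfies the unit laws by construction.
\end{blanko}

\begin{blanko}{Proof of associativity.}
  In any monoidal category, the unit laws imply that the associative law holds
  after precomposing with $\eta$ in any one of the three factors.  This settles
  all elements $(d,[\omega],\kappa)$ of $((K\odot K)\odot K)(T)$ for which one of
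  the three variables has only pieces of degree $0$.

  Otherwise each variable has a piece of positive degree, both in $d$ and in its
  image $d'$ under the associator.  An object having a piece of positive degree
  has positive degree itself.  So the outermost cuts of $d$ and of $d'$ are both
  proper.  The associator preserves $[\omega]$, and by \eqref{Q} the class
  attached to either outermost cut is again that of $\omega$.  Hence both ways of
  multiplying give $\tau(\omega)$, and $(K,m,\eta)$ is a monoid.
\end{blanko}

\begin{blanko}{Description of the polynomial.}
  The slice of a monoidal category over a monoid is monoidal: the product of
  $X\to K$ and $Y\to K$ is $X\odot Y\to K\odot K\to K$, and the unit is $\eta$.
  The groupoid of elements of $K$ is equivalent to the set $S$, so there is an
  equivalence
  $$
  \A^\GG/K\simeq\A^S .
  $$
  It takes the fibres over the elements $\id\in K(\overline T)$, and its inverse
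  sends a family $x$ to the functor $T\mapsto K(T)\times x_T$.  Transporting the
  monoidal structure to $\A^S$, we obtain the tensor product
  \begin{equation}\label{star}
    (x*y)_T=\sum_{m(c,q,\kappa)=\id}\ \
    \prod_{T'\in P_c}x_{T'}\times\prod_{T''\in R_c}y_{T''},
  \end{equation}
  where $(c,q,\kappa)$ runs through $(K\odot K)(\overline T)$.  This is a
  polynomial functor.  The unit is a singleton in degree $0$ and empty elsewhere,
  in agreement with $\epsilon^\lambda$.

  To find the coefficients, fix a shape.  The triples $(c,q,\kappa)$ with $c$ of
  that shape form an $\Aut\overline T$-set, which $m$ maps equivariantly to the
  torsor $K(\overline T)$.  So all fibres have the same size.  By \eqref{Omega}
  this size is
  $$
  \frac1{|K(T)|}\sum_c\frac{|\Omega(T)|}{\prod_j|\Omega(T_j)|}\prod_j|K(T_j)|
  =\sum_c\frac{\lambda(T)}{\lambda(P_c)\lambda(R_c)},
  $$
  summed over the cuts of the given shape.  This is the coefficient in
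  \eqref{rescaled}.
\end{blanko}

\begin{blanko}{The comparison functor.}\label{comparison}
  For each word $F$, the bijections \eqref{Omega} give an isomorphism
  $$
  \Omega\times F(X_1,\dots,X_r)\simeq
  \wtil F(\Omega\times X_1,\dots,\Omega\times X_r).
  $$
  As in \ref{twist}, it is compatible with substitution and with admissible
  isomorphisms.  So $X\mapsto\Omega\times X$ is strong monoidal from $\otimes$ to
  $\odot$.  It sends the terminal monoid to a monoid $\Omega$, and hence lifts to
  a strong monoidal functor into $\A^\GG/\Omega$.

  The map $\tau:\Omega\to K$ preserves the unit.  It preserves the multiplication
  on improper cuts by the unit laws, and on proper cuts by the definition of $m$.
  Composition with $\tau$ therefore gives a strong monoidal functor
  $\Lambda:\A^\GG\to\A^\GG/K\simeq\A^S$, namely
  $$
  \Lambda(X)_T=\tau^{-1}(\id_{\overline T})\times X(\overline T).
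  $$
  The first factor has $\lambda(T)>0$ elements, so $\Lambda$ is faithful.  This
  completes the proof of Theorem~\ref{main}. \eop
\end{blanko}

\begin{blanko}{Corollary.}\label{cor:trees}
  {\em The bialgebra $\CK^\lambda$ is categorifiable for
  $\lambda(T)=(n!)^n/|\Aut T|$.  For every finitary polynomial endofunctor $P$
  over groupoids, $\BB_P^\lambda$ is categorifiable for
  $\lambda(T)=(v!)^n/|\Aut T|$.  Here $n$ is the number of nodes, $v$ is the
  number of non-root edges, and automorphisms are taken in the groupoids
  of~\ref{treecase}.}

  \medskip

  For example, $\lambda(\pt)=1$ and $\lambda(\ell)=4$.  The tree $T$ consisting of
  a root with two children has $\lambda(T)=108$, and
  $$
  \Delta^\lambda(T)=T\otimes1+108\,\pt^2\otimes\pt+54\,\pt\otimes\ell+1\otimes T.
  $$
  If $P$ is polynomial over sets, then $P$-trees are rigid and the empty functor
  is also a carrier.  With that choice $\lambda=1$, and \eqref{star} is the tensor
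  product of \cite[Theorem~6.1]{Kock}.  In all cases, the duality of
  \cite[\S4]{Kock} turns \eqref{star} into a comonoidal structure on the free
  distributive category $\F[S]$, whose Burnside semiring is then $H^\lambda$.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Obstructions from the pentagon}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:pentagon}

In this section we consider an arbitrary polynomial monoidal structure on $\A^S$,
with $S$ a set, in which each cut has at most one right piece.  This covers every
categorification of $\CK^\lambda$ or $\BB_P$.  Its cuts are abstract terms: the
bialgebra tells us only how many there are of each shape.

\begin{blanko}{Composition of cuts.}
  Write $f:R\to T$ for a cut $f$ of $T$ with right piece $R$, and $C(R,T)$ for the
  set of these.  We also use $P_f$ for the set indexing the left pieces.
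  Consider the associator
  $$
  \beta:X\otimes(Y\otimes Z)\longrightarrow(X\otimes Y)\otimes Z,
  $$
  and the terms at $T$ whose $Z$-piece is $R$.  On the left they are the pairs
  $(g,f)$ with $f:R\to R'$ and $g:R'\to T$.  On the right they consist of a cut
  $k:R\to T$ and a cut $d_j$ of each left piece $j\in P_k$.  We define $gf$ by
  $$
  \beta(g,f)=\big(gf;(d_j)_{j\in P_{gf}}\big).
  $$
  By \ref{terms}, $\beta$ also provides bijections of $S$-labelled families
  $P_g\simeq\sum_jP_{d_j}$ and $P_f\simeq\sum_jR_{d_j}$.  Remembering only the
  index $j$, we get maps
  $$
  u_{g,f}:P_g\to P_{gf},\qquad v_{g,f}:P_f\to P_{gf}.
  $$
  The second is injective, because each $d_j$ has at most one right piece.  We say
  that $x\in P_g$ {\em stands on} $y\in P_f$ if $u_{g,f}(x)=v_{g,f}(y)$.
\end{blanko}

\begin{blanko}{Lemma.}\label{stands}
  {\em Let $h,g,f$ be composable cuts, and let $w\in P_h$, $x\in P_g$,
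  $y\in P_f$.
  \begin{itemize}
    \item[(i)] $x$ stands on $y$ if and only if $v_{h,g}(x)\in P_{hg}$ stands on
    $y$.
    \item[(ii)] If $u_{hg,f}$ is injective, then $w$ stands on $x$ if and only if
    $w$ stands on $u_{g,f}(x)\in P_{gf}$.
  \end{itemize}}

  \noindent{\em Proof.}
  Follow the term $(h,g,f)$ of $W(X(YZ))$ around the pentagon to $((WX)Y)Z$,
  omitting tensor signs.  The resulting term has an outermost cut $k$, and each of
  $w,x,y$ ends up inside some element of $P_k$.  The route through $(WX)(YZ)$
  gives $k=(hg)f$, and the three elements are
  $$
  u_{hg,f}\,u_{h,g}(w),\qquad u_{hg,f}\,v_{h,g}(x),\qquad v_{hg,f}(y).
  $$
  The other route passes through $W((XY)Z)$ and $(W(XY))Z$.  Its last step
  $\beta\otimes Z$ acts separately inside each left piece of the outermost cut.
  So it gives $k=h(gf)$, and the three elements are
  $$
  u_{h,gf}(w),\qquad v_{h,gf}\,u_{g,f}(x),\qquad v_{h,gf}\,v_{g,f}(y).
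  $$
  By the pentagon equation the two lists coincide.  As $v_{h,gf}$ is injective,
  both conditions in (i) say that the second and third entries are equal.  Both
  conditions in (ii) say that the first and second entries are equal. \eop
\end{blanko}

Let $T_{a,b}$ be the combinatorial tree whose root carries $a$ branches $\pt$ and
$b$ branches $\ell$.  It has $1+a+2b$ nodes.

\begin{blanko}{Theorem.}\label{divisibility}
  {\em Suppose that $\CK^\lambda$ is categorifiable, and put
  $$
  \mu_{a,b}=a!\,b!\,\frac{\lambda(T_{a,b})}{\lambda(\pt)^{1+a+2b}} .
  $$
  Then for all $a\geq1$ and $b\geq0$, the ratio $\mu_{a,b}/\mu_{a-1,b}$ is an
  integer divisible by $a$, and $\mu_{a-1,b+1}/\mu_{a,b}$ is an integer.}
\end{blanko}

\begin{blanko}{Proof of the divisibilities.}
  Put $R=T_{a-1,b}$, $R'=T_{a,b}$ and $R''=T_{a-1,b+1}$, and let $C_1=C(R,R')$ and
  $C_2=C(R',R'')$.  The tree $R'$ has $a$ trunks isomorphic to $R$, and $R''$ has
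  $b+1$ trunks isomorphic to $R'$.  So \eqref{rescaled} gives
  $$
  |C_1|=\frac{\mu_{a,b}}{\mu_{a-1,b}},\qquad
  |C_2|=a\,\frac{\mu_{a-1,b+1}}{\mu_{a,b}},
  $$
  and we must show that $a$ divides both numbers.  Every $f\in C_1$ and
  $g\in C_2$ has a single left piece, a copy of $\pt$, which we denote by $*$.  We
  say that $g$ stands on $f$ if this is so for their left pieces.

  The tree $\pt$ has exactly two cuts, of shapes $\pt\otimes1$ and $1\otimes\pt$.
  The cuts of $\ell$ have shape $\ell\otimes1$, $\pt\otimes\pt$ or $1\otimes\ell$.
  This has the following consequence.
  \begin{quote}
    $(\dagger)$ Let $q,p$ be composable cuts all of whose left pieces are $\pt$,
    and suppose that $qp$ has left pieces $\pt^{a-1}\ell$.  Then there is exactly
    one pair $(x,y)\in P_q\times P_p$ such that $x$ stands on $y$.
  \end{quote}
  Indeed, the cut of $\ell$ in $\beta(q,p)$ must have shape $\pt\otimes\pt$, and it
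  is the only $d_j$ with pieces on both sides.

  \medskip

  {\em The set $C_2$.}  Let $T^+=T_{0,a+b}$.  Cuts from $R''$, $R'$ and $R$ to
  $T^+$ exist, and their left pieces are necessarily $\pt^{a-1}$, $\pt^a$ and
  $\pt^{a-1}\ell$, respectively.  Apply $\beta$ to the terms at $T^+$ with monomial
  $X_\pt^{a-1}Y_\pt Z_{R'}$.  In the source, the intermediate tree is a trunk of
  $T^+$ obtained from $R'$ by adding a node, so it is $R''$.  In the target, a term
  is a cut $k:R'\to T^+$ together with a choice of the one left piece that goes to
  $Y$.  We obtain a bijection
  \begin{eqnarray*}
    C(R'',T^+)\times C_2&\longrightarrow&\{(k,x)\mid k\in C(R',T^+),\ x\in P_k\}\\
    (h,g)&\longmapsto&(hg,\,v_{h,g}(*)).
  \end{eqnarray*}
  Fix $f\in C_1$.  By Lemma~\ref{stands}(i), $g$ stands on $f$ exactly when $x$
  does.  By $(\dagger)$, for each $k$ this holds for exactly one of the $a$
  elements $x$.  So it holds for a proportion $1/a$ of the pairs $(h,g)$.  The
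  condition does not involve $h$, so precisely $|C_2|/a$ elements of $C_2$ stand on
  $f$.

  \medskip

  {\em The set $C_1$.}  Let $T^-=T_{0,b}$.  Cuts from $T^-$ to $R$, $R'$ and $R''$
  exist, and their left pieces are necessarily $\pt^{a-1}$, $\pt^a$ and
  $\pt^{a-1}\ell$, respectively.  Apply $\beta$ to the terms at $R'$ with monomial
  $X_\pt Y_\pt^{a-1}Z_{T^-}$.  The intermediate tree is obtained from $R'$ by
  removing a node, and it still has $b$ branches $\ell$, so it is $R$.  We obtain a
  bijection
  \begin{eqnarray*}
    C_1\times C(T^-,R)&\longrightarrow&\{(k,x)\mid k\in C(T^-,R'),\ x\in P_k\}\\
    (f,e)&\longmapsto&(fe,\,u_{f,e}(*)).
  \end{eqnarray*}
  Fix $g\in C_2$.  The left pieces of $gf$ are $\pt^2$ or $\ell$, and every cut of
  $\pt$ or $\ell$ has at most one left piece.  Hence $u_{gf,e}$ is injective.  By
  Lemma~\ref{stands}(ii), $g$ stands on $f$ exactly when it stands on $x$.  Using
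  $(\dagger)$ as before, we find that $g$ stands on precisely $|C_1|/a$ elements of
  $C_1$. \eop
\end{blanko}

\begin{blanko}{Corollary.}\label{cor:lower}
  {\em Suppose that $\CK^\lambda$ is categorifiable.
  \begin{itemize}
    \item[(i)] For every prime $p$, the number
    $\lambda(T_{p-1,1})/\big(\lambda(T_{p,0})\lambda(\pt)\big)$ is an integer
    divisible by $p$.  In particular, $\CK$ is not categorifiable.
    \item[(ii)] If $\lambda(\pt)=1$, then the maximum of $\log\lambda(T)$ over the
    trees with at most $n$ nodes is at least $(\frac18-o(1))n^2$.
  \end{itemize}}

  \noindent{\em Proof.}
  Part (i) is the second assertion of Theorem~\ref{divisibility} for
  $(a,b)=(p,0)$.

  For (ii), let $p\leq k$ be a prime.  Go from $(0,0)$ to $(0,k)$ by steps
  $(a-1,b)\to(a,b)$ and $(a,b)\to(a-1,b+1)$ as follows.  Take $p$ steps of the first
  kind; then take $k-p$ times a step of the second kind followed by one of the
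  first; and finish with $p$ steps of the second kind.  Every step multiplies $\mu$
  by an integer, and this integer is divisible by $p$ for the $k-p+1$ steps that
  arrive at $a=p$.  As $\mu_{0,0}=1$, it follows that
  $$
  \prod_{p\leq k}p^{\,k-p+1}\quad\text{divides}\quad\mu_{0,k}=k!\,\lambda(T_{0,k}).
  $$
  The logarithm of the product is $\sum_{j\leq k}\sum_{p\leq j}\log p$.  By the
  prime number theorem $\sum_{p\leq j}\log p\sim j$, so this logarithm is
  asymptotic to $k^2/2$.  Finally $\log k!=o(k^2)$, and $T_{0,k}$ has $2k+1$
  nodes. \eop

  \medskip

  In particular, none of the usual normalisations of B-series, by $|\Aut T|$, by
  the tree factorial or by $n!$, is categorifiable.
\end{blanko}

We turn to $P$-trees.  Call an input $e\in E_b$ {\em active} if its colour
$s(b,e)$ is isomorphic to the output colour of some operation.

\begin{blanko}{Theorem.}\label{criterion}
  {\em For a finitary polynomial endofunctor $P$ over groupoids, the following are
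  equivalent.
  \begin{itemize}
    \item[(1)] $\BB_P$ is categorifiable.
    \item[(2)] No $P$-tree has two distinct trunks that are isomorphic.
    \item[(3)] Every automorphism of every operation fixes all its active inputs.
  \end{itemize}}
\end{blanko}

\begin{blanko}{Proof of necessity.}
  Assume (1).  Condition (2) says that $|C(R',T)|\leq1$ for all $R'$ and $T$, and
  we prove this by induction on the number of nodes of $R'$.  It holds when $R'$ is
  trivial.  Otherwise choose a cut $g:R\to R'$ where $R$ has one node fewer.  Then
  $P_g$ has one element $x$ which is a one-node tree, and its other elements are
  trivial trees.  Let $f:R\to R$ be the cut all of whose left pieces are trivial.
  Every cut now has exactly one right piece, so $v_{g,f}$ is bijective, and $x$
  stands on some $y\in P_f$.

  Let $h,h'\in C(R',T)$.  By induction, $hg$ and $h'g$ are the same cut $k$.  Each
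  of the cuts $d_j$ in $\beta(k,f)$ has a trivial right piece, and hence exactly one
  left piece.  So $u_{k,f}$ is bijective, and exactly one element $j_0\in P_k$
  stands on $y$.  Lemma~\ref{stands}(i) gives
  $$
  v_{h,g}(x)=j_0=v_{h',g}(x).
  $$
  Thus in both $\beta(h,g)$ and $\beta(h',g)$ the piece $j_0$ is cut with a one-node
  trunk, and all other left pieces of $k$ are cut with a trivial trunk.  A $P$-tree
  has at most one cut of each of these two kinds.  Hence $\beta(h,g)=\beta(h',g)$,
  and $h=h'$.  This proves (2).

  Now suppose that (3) fails, so that some $\gamma\in\Aut b$ moves an active input
  $e$.  Choose an isomorphism $\theta:t(b')\to s(b,e)$.  Graft $b'$ onto $b$ at $e$
  along $\theta$, and graft a second copy at $\gamma e$ along the composite of
  $\theta$ with the isomorphism $s(b,e)\to s(b,\gamma e)$ induced by $\gamma$.  The
  resulting tree has two trunks with two nodes, and $\gamma$ induces an isomorphism
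  between them.  So (2) implies (3).
\end{blanko}

\begin{blanko}{Proof of sufficiency.}
  Assume (3).  We may suppose that $B$ is skeletal.  Each non-root edge of a
  $P$-tree has a label in $E_b$, where $b$ decorates the node of which it is an
  input.  An isomorphism $\varphi$ of $P$-trees acts at each node through an
  automorphism of its operation, so it preserves the active labels.  Edges with
  inactive labels are leaves.  Hence there is a unique label-preserving isomorphism
  $\varphi^\circ$ of the underlying trees that agrees with $\varphi$ on nodes.

  The $P$-trees and the maps $\varphi^\circ$ form a groupoid $\GG^\circ$ with the
  same isomorphism classes as before.  It is equivalent to a set, since a
  label-preserving automorphism is the identity, by induction from the root.  The
  map $\varphi^\circ$ takes cuts to cuts.  On a piece with at least one node it
  restricts to $\psi^\circ$, where $\psi$ is the restriction of $\varphi$.  It sends
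  a trivial piece to a trivial piece of isomorphic colour.  So the construction of
  \ref{treecase} applies to $\GG^\circ$, and it categorifies $\BB_P$. \eop

  \medskip

  For abstract operadic trees, (2) already fails for a binary node carrying two
  binary nodes.  This is the tree displayed in \cite[\S7.2]{Kock}.  Choosing
  representatives as described there does give an associativity isomorphism, but by
  Theorem~\ref{criterion} no such isomorphism satisfies the pentagon.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Beyond trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:beyond}

\begin{blanko}{Posets, graphs and matroids.}
  The argument of \ref{treecase} applies equally to the following groupoids
  (cf.~\cite{Schmitt,GKT:restr}): connected finite posets, cut into a down-set and
  its complement; connected simple graphs, cut into complementary induced
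  subgraphs; and connected matroids, cut into a restriction and the corresponding
  contraction.  In each case a term of an $r$-fold product is a division of the
  underlying set into $r$ layers, whatever the bracketing, and its pieces are the
  connected components of the layers.  The underlying set is a carrier, and its
  cardinality $n$ is a degree.  So all three Hopf algebras become categorifiable on
  rescaling by $(n!)^n/|\Aut T|$.

  The same holds for the bialgebra governing substitution of B-series~\cite{CEFM}.
  There a cut is a set of edges of a combinatorial tree, the left pieces are the
  components of the spanning forest it defines, and the right piece is the
  contracted tree.  The carrier is the set of edges, and $n$ is their number.
\end{blanko}

\begin{blanko}{Operads.}
  Let $\mathscr O$ be a symmetric operad in finite sets with
  $\mathscr O(0)=\emptyset$ and $\mathscr O(1)=\{1\}$.  It need not be a free
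  operad, and the symmetric groups need not act freely.  Let $\GG$ be the groupoid
  of pairs $(A,o)$, where $o$ is an operation with input set $A$.  Then $\A^\GG$ is
  the category of species over $\mathscr O$, which is monoidal under substitution
  because $\mathscr O$ is a monoid.  A cut of $(A,o)$ consists of a partition of
  $A$, an operation on each block, and an operation on the set of blocks, whose
  composite is $o$.

  The number $|A|-1$ is additive over the pieces of a cut, and is a degree.  As
  carrier take the set of ordered pairs of disjoint nonempty subsets of $A$.  A pair
  of subsets of a block is sent to itself, and a pair of sets of blocks is sent to
  the pair of their unions.  These maps are jointly injective, since a pair of the
  second kind meets at least two blocks, and they are compatible with refinement of
  partitions.  So Theorem~\ref{main} applies to the incidence bialgebra of every
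  such operad.
\end{blanko}

\begin{blanko}{What remains open.}
  Corollaries~\ref{cor:trees} and~\ref{cor:lower} leave a factor $\log n$ between
  the upper and lower bounds for $\log\lambda$.  The lower bounds concern rescalings
  of the tree coordinates; we do not know whether a nonlinear change of generators
  over $\Z$ can make the Connes--Kreimer Hopf algebra categorifiable.  Nor do we
  know whether the carrier can be dispensed with in Theorem~\ref{main}, or whether
  every connected graded commutative Hopf algebra over $\Q$ has a categorifiable
  $\N$-form.  Finally, as in \cite{Kock}, the antipode appears only after base
  change to a ring, and is not itself lifted to finite sets.
\end{blanko}

\end{document}
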